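\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{center}
{\bf Sub-Gaussian deviations of Catoni's mean estimator: a short proof}\\[12pt]
{\small\it Claude. Autonomous unpublished manuscript}
\end{center}

{\small
\noindent{\sc Abstract:}
Catoni proved that an M-estimator of the mean has nearly Gaussian deviations on heavy-tailed samples, both when the variance is known and when it is estimated from the same sample. We give an elementary proof of the two statements, with the same estimators, constants and ranges of parameters. The PAC-Bayes argument for the estimated variance, and the smoothing lemma it rests on, are replaced by the computation of one variance. The resulting bound is at least as tight as the original one for every value of its smoothing parameter. It also holds for all admissible influence functions, where the original covers only the narrowest.
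}

\section{Introduction}

The main result of Catoni \cite{Cat} is that the mean of a real random variable of variance $v$ can be estimated from $n$ observations, at confidence level $1-2\epsilon$, with an error close to $\sqrt{2v\log(\epsilon^{-1})/n}$. The estimator depends on a scale parameter, which has to be tuned to the variance, and the result accordingly comes in two forms. In \cite[Proposition 2.4]{Cat} the variance is known. In \cite[Proposition 4.5]{Cat} it is replaced with an estimate computed from the same observations, such an estimate being available when the kurtosis is bounded. We prove both forms, without using any result of \cite{Cat}. The lower bounds of that paper, its study of the empirical mean and its use of Lepski's method are separate matters, which we leave aside.

The two forms are of very unequal difficulty. The first is a Chernoff bound. Its usual proof \cite{Cat,LM} bounds the estimating function at an arbitrary point, solves a quadratic equation, and optimizes the root. When the point is fixed in advance, a single line remains. We claim no new idea for this shortening: van Parys and Zwart \cite[Theorem 1]{PZ} and Smola \cite[Appendix A.2]{Smo} also work at a fixed error margin.

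The difficulty lies in the second form, where the scale depends on the data, and this is where our proof differs in substance. The only earlier proof we know is the original one \cite[Sections 4.2 and 7.2]{Cat}. It perturbs the scale with an auxiliary random variable and applies a PAC-Bayes inequality. To undo the perturbation it needs an approximate Jensen inequality for the influence function. This is obtained by building a piecewise interpolant with controlled curvature, and it uses the boundedness of the narrowest influence function.

None of these steps is needed. After normalization, the product that appears in the Chernoff bound is a likelihood ratio indexed by the scale. Its logarithmic derivative is a sum of independent centered variables under the tilted distribution, and their variance is controlled by the second moment of the data. Integrating this derivative bounds the product at all scales at once.

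The principle of this step is classical. Davies \cite{Dav} controls a supremum over a nuisance parameter through the variation of the process, and the link between maximized likelihood ratios and Fisher information is found in Ibragimov and Has'minskii \cite{IH} and in Rissanen \cite{Ris}. What we add is the observation that, for the polynomial $1+x+x^2/2$, it requires only two moments and gives a constant small enough to contain Catoni's bound. For products of factors that are affine in the parameter, Ming et al.\ \cite{Ming} have shown by other means that the supremum costs nothing in probability. Our factors are quadratic, and we do not use their result.

An unknown variance has also been handled by changing the estimator. Devroye, Lerasle, Lugosi and Oliveira \cite{DLLO} treat a truncated mean by chaining under a kurtosis assumption. Lee and Valiant \cite{LV} reach the Gaussian constant up to a factor $1+o(1)$ assuming only a finite variance. Li, Liu, Sun and Xu \cite{LLSX} estimate location and scale jointly. These are different statements from the explicit bounds proved here.

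\section{The M-estimator with a known variance}

Throughout, $Y_1,\dots,Y_n$ are i.i.d.\ with mean $m$ and variance $v\in(0,\infty)$, and $\epsilon,\epsilon_1,\epsilon_2\in(0,1)$. Let us put
\[
\varphi(x)=1+x+x^2/2,
\]
and call an influence function $\psi:\R\to\R$ \emph{admissible} when it is non-decreasing and
\begin{equation}\label{eq:psi}
-\log\varphi(-x)\le\psi(x)\le\log\varphi(x),\qquad x\in\R.
\end{equation}
For a scale $\beta>0$, Catoni's estimator $\wh\theta_\beta$ is any solution of
\[
\sum_{i=1}^n\psi\bigl[\beta(Y_i-\wh\theta_\beta)\bigr]=0.
\]
A solution exists when $\psi$ is continuous, and our bounds apply to all solutions. Since $x\mapsto-\psi(-x)$ is again admissible, changing $Y_i$ into $-Y_i$ turns lower deviations into upper ones. We will therefore bound the upper deviations only, and double the probability of error.

Let us fix a margin $d>0$ and write
\[
Z_i=Y_i-m-d,\qquad s=\E(Z_i^2)=v+d^2,
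\]
\[
\mu(\beta)=\E\,\varphi(\beta Z_i)=1-\beta d+\beta^2s/2.
\]
As $\psi$ is non-decreasing and $e^{\psi}\le\varphi$,
\begin{equation}\label{eq:impl}
\wh\theta_\beta\ge m+d
\quad\Longrightarrow\quad\sum_{i=1}^n\psi(\beta Z_i)\ge0
\quad\Longrightarrow\quad\prod_{i=1}^n\varphi(\beta Z_i)\ge1 .
\end{equation}
For a non-random scale $\alpha$, Markov's inequality thus gives $\P(\wh\theta_\alpha\ge m+d)\le\mu(\alpha)^n$. This is all we need for the first form of the theorem.

\begin{prop}[{\cite[Proposition 2.4]{Cat}}]\label{prop:known}
Let $L=\log(\epsilon^{-1})$. We have $|\wh\theta_\alpha-m|<d$ with probability at least $1-2\epsilon$ when $n>2L$ and
\[
d=\sqrt{\frac{2vL}{n-2L}},\qquad\alpha=\sqrt{\frac{2L}{n(v+d^2)}},
\]
and also when $n>2(1+L)$ and
\[
d=\frac{1+L}{\frac12+\frac12\sqrt{1-2(1+L)/n}}\,\sqrt{\frac v{2n}},\qquad\alpha=\sqrt{\frac2{nv}} .
\]
\end{prop}

\begin{proof}
In the first case $\alpha d=\alpha^2s=2L/n$. In the second, $\alpha^2v=2/n$ and $\alpha d=1-\sqrt{1-2(1+L)/n}$. In both, $\mu(\alpha)^n=(1-L/n)^n\le\epsilon$.
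\end{proof}

\section{The M-estimator with an estimated variance}

\subsection{A bound uniform in the scale}

Implication \eqref{eq:impl} remains true when $\beta$ depends on the sample. To use it, we have to bound the maximum over an interval of
\[
M(\beta)=\prod_{i=1}^n\frac{\varphi(\beta Z_i)}{\mu(\beta)} .
\]
The following lemma, proved in Section \ref{sec:lemma}, does this.

\begin{lemma}\label{lem:max}
For any $\beta_-\le\beta_+$,
\[
\E\Bigl[\max_{\beta_-\le\beta\le\beta_+}M(\beta)\Bigr]\le1+(\beta_+-\beta_-)\sqrt{ns}.
\]
\end{lemma}

It remains to place $\beta_-$ and $\beta_+$ at the two points where the parabola $\mu$ takes the value $1-L/n$.

\begin{prop}\label{prop:unif}
Let $\zeta\ge0$ and $L>0$. Let us put
\begin{equation}\label{eq:eta}
\eta=\frac{2L\cosh(\zeta/2)^2}{n},\qquad u=\sqrt{8L}\,\sinh(\zeta/2),
\end{equation}
assume that $\eta<1$, and set $\alpha=\sqrt{2L(1-\eta)/(nv)}$. With probability at least $1-2(1+u)e^{-L}$, for all $\beta$ such that $|\log(\beta/\alpha)|\le\zeta/2$,
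\[
|\wh\theta_\beta-m|<\sqrt{\frac{\eta v}{1-\eta}} .
\]
\end{prop}

\begin{proof}
Take for $d$ the right-hand side, and let $\beta_\pm=\alpha e^{\pm\zeta/2}$. Then $s=v/(1-\eta)$, so that $\beta_-\beta_+s=\alpha^2s=2L/n$ and $d=\sqrt{\eta s}=\alpha s\cosh(\zeta/2)=(\beta_-+\beta_+)s/2$. Consequently
\[
\mu(\beta)=1-\frac Ln+\frac s2(\beta-\beta_-)(\beta-\beta_+)\le e^{-L/n},\qquad\beta_-\le\beta\le\beta_+ .
\]
If $\wh\theta_\beta\ge m+d$ for some $\beta$ in this interval, then $\max_{[\beta_-,\beta_+]}M\ge e^L$ by \eqref{eq:impl}. Since $(\beta_+-\beta_-)\sqrt{ns}=u$, Lemma \ref{lem:max} and Markov's inequality bound the probability of this last event by $(1+u)e^{-L}$.
\end{proof}

For $\zeta=0$ this is exactly the first bound of Proposition \ref{prop:known}.

\subsection{Plugging in a variance estimate}

The second form of the theorem follows by taking $\beta=\alpha\sqrt{v/\wh v}$.

\begin{prop}\label{prop:plug}
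Let $\wh v>0$ be any statistic such that $|\log(\wh v/v)|\le\zeta$ with probability at least $1-2\epsilon_1$. With the notation \eqref{eq:eta}, let $L>0$ satisfy $\eta<1$ and
\begin{equation}\label{eq:cond}
1+u\le\epsilon_2e^{L}.
\end{equation}
Let $\wh\alpha=\sqrt{2L(1-\eta)/(n\wh v)}$. For any admissible $\psi$, with probability at least $1-2\epsilon_1-2\epsilon_2$,
\begin{equation}\label{eq:plug}
|\wh\theta_{\wh\alpha}-m|\le\sqrt{\frac{\eta v}{1-\eta}}
\le\sqrt{\frac{\eta\wh v}{1-\eta}}\,e^{\zeta/2}
\le\sqrt{\frac{\eta v}{1-\eta}}\,e^{\zeta}.
\end{equation}
Condition \eqref{eq:cond} is met in particular by
\begin{equation}\label{eq:L}
L=\frac{\log(1+x^{-1})+\log(\epsilon_2^{-1})}{1-c\,x^2\sinh(\zeta/2)^2},
\end{equation}
for any $c\ge4/e$ and any $x>0$ making the denominator positive.
\end{prop}

\begin{proof}
When $|\log(\wh v/v)|\le\zeta$, we have $|\log(\wh\alpha/\alpha)|\le\zeta/2$, and the last two inequalities of \eqref{eq:plug} hold. Proposition \ref{prop:unif} and a union bound give the first. As for \eqref{eq:L}, it can be rewritten as
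\[
\epsilon_2e^L=(1+x^{-1})\exp(c\,x^2u^2/8).
\]
From $e^w\ge ew$ we get $\exp[t^2/(2e)]\ge\max\{1,t\}$. The right-hand side is therefore at least $(1+x^{-1})\max\{1,xu\}\ge1+u$.
\end{proof}

Proposition 4.5 of \cite{Cat} is the special case where $\psi$ is the narrowest admissible function and $L$ is given by \eqref{eq:L} with $c=(a+1)/3$, where $a\simeq4.43$ is the constant of its smoothing lemma. Indeed $c\simeq1.81$ exceeds $4/e\simeq1.47$, and our $\eta$ and $\wh\alpha$ are then those of \cite{Cat}, where $(1-\eta)^{-1}$ is written $1+\gamma$. The parameters $x$ and $c$ serve only to make this identification. In practice one would take the smallest $L$ satisfying \eqref{eq:cond}.

\subsection{The case of a bounded kurtosis}

Proposition \ref{prop:plug} accepts any variance estimate. To make its application under a kurtosis assumption self-contained, we recall the estimate of \cite[Proposition 4.1]{Cat}. Both the construction and its proof, condensed in Section \ref{sec:var}, are Catoni's.

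Assume that $\E[(Y_1-m)^4]\le\kappa v^2$ and that $\psi$ is continuous. Choose $2\le p\le n$, split the sample into $q=\lfloor n/p\rfloor$ blocks of size at least $p$, and let $V_1,\dots,V_q$ be the unbiased sample variances of the blocks. Let us put
\[
\tau=\frac1p\Bigl(\kappa-1+\frac2{p-1}\Bigr),\qquad y=\frac{2\log(\epsilon_1^{-1})}q,\qquad\delta=\sqrt{\frac y\tau},
\]
\[
Q(b)=\frac1q\sum_{\ell=1}^q\psi(bV_\ell-\delta).
\]

\begin{prop}\label{prop:var}
Assume that $(1+\tau\delta)^2\ge4(1+\tau)y$ and that the smaller root $\xi$ of
\begin{equation}\label{eq:xi}
(1+\tau)\xi^2/2-(1+\tau\delta)\xi+2y=0
\end{equation}
is less than $\delta$. Let $\wh b>0$ solve $Q(\wh b)=-y$, with $\wh b=1$ if there is no solution, and let $\wh v=\sqrt{\delta(\delta-\xi)}/\wh b$. With probability at least $1-2\epsilon_1$,
\[
|\log(\wh v/v)|\le\zeta=-\tfrac12\log(1-\xi/\delta).
\]
\end{prop}

For instance, fix $\kappa$ and $\epsilon$, and take $p=2$, $\epsilon_1=\epsilon/n$ and $\epsilon_2=\epsilon-\epsilon_1$. Since $y\to0$ and $0<\xi\le4y$, the assumptions hold for large $n$, and $\zeta\to0$. The choice $\sqrt L=\sqrt{\log(\epsilon_2^{-1})}+\sqrt8\sinh(\zeta/2)$ gives $L-u\ge\log(\epsilon_2^{-1})$, hence \eqref{eq:cond}. All three bounds in \eqref{eq:plug} are then equivalent to $\sqrt{2v\log(\epsilon^{-1})/n}$, and the middle one is observable.

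\section{Proofs}

\subsection{Proof of Lemma \ref{lem:max}}\label{sec:lemma}

The identity $2\varphi=1+(\varphi')^2$ shows that $(\varphi')^2\le2\varphi$ and that $\varphi\ge1/2$, so that $\mu\ge1/2$.

Fix $\beta$, and let $\E_\beta(\,\cdot\,)=\E[M(\beta)\,\cdot\,]$. Because $M(\beta)$ is a product of independent positive factors of mean one, this defines a probability under which the $Z_i$ are still independent. The variables $T_i=Z_i\varphi'(\beta Z_i)/\varphi(\beta Z_i)$ satisfy
\[
\E_\beta(T_i)=\frac{\mu'(\beta)}{\mu(\beta)},\qquad
\E_\beta(T_i^2)=\frac1{\mu(\beta)}\,\E\biggl[Z_i^2\,\frac{\varphi'(\beta Z_i)^2}{\varphi(\beta Z_i)}\biggr]\le4s .
\]
Since $M'(\beta)/M(\beta)=\sum_i[T_i-\E_\beta(T_i)]$, the Cauchy--Schwarz inequality gives
\[
\E|M'(\beta)|=\E_\beta\Bigl|\sum_{i=1}^n\bigl[T_i-\E_\beta(T_i)\bigr]\Bigr|\le2\sqrt{ns}.
\]
On the other hand, integrating $M'$ from each end of the interval to a point where the maximum is reached,
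\[
2\max_{[\beta_-,\beta_+]}M\le M(\beta_-)+M(\beta_+)+\int_{\beta_-}^{\beta_+}|M'(\beta)|\,\mathrm d\beta .
\]
Taking expectations proves the lemma, as $\E M(\beta_\pm)=1$. \qed

\subsection{Proof of Proposition \ref{prop:var}}\label{sec:var}

The unbiased sample variance of $k$ i.i.d.\ observations with kurtosis $\kappa_0$ has mean $v$ and variance $\bigl(\kappa_0-1+\frac2{k-1}\bigr)v^2/k$, see \cite[Section 27.4]{Cra}. The variance of each $V_\ell$ is thus at most $\tau v^2$. Using \eqref{eq:psi}, Markov's inequality and $1+t\le e^t$, we obtain
\begin{align*}
\P\bigl[Q\bigl((\delta-\xi)/v\bigr)\ge-y\bigr]&\le\exp\Bigl\{q\Bigl[y-\xi+\frac{\xi^2+\tau(\delta-\xi)^2}2\Bigr]\Bigr\},\\
\P\bigl[Q(\delta/v)\le-y\bigr]&\le\exp\Bigl\{q\Bigl[-y+\frac{\tau\delta^2}2\Bigr]\Bigr\}.
\end{align*}
By \eqref{eq:xi} and $\tau\delta^2=y$, both right-hand sides equal $e^{-qy/2}=\epsilon_1$. The function $Q$ is continuous and non-decreasing. Outside these two events, the equation for $\wh b$ therefore has a solution, and any solution satisfies $\delta-\xi<\wh b\,v<\delta$. Dividing by $\sqrt{\delta(\delta-\xi)}$ gives the result. \qed

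\section{Independent observations with different distributions}

Suppose only that the $Y_i$ are independent. Let $m=\frac1n\sum_i\E(Y_i)$, and let $v>0$ be any upper bound for $\frac1n\sum_i\E[(Y_i-m)^2]$. Keep the formulas $s=v+d^2$ and $\mu(\beta)=1-\beta d+\beta^2s/2$, but normalize the $i$th factor of $M$ by its own mean $\mu_i(\beta)$.

The proof of Lemma \ref{lem:max} is unchanged, because $\sum_i\E_\beta(T_i^2)\le4\sum_i\E(Z_i^2)\le4ns$. Moreover $\prod_i\mu_i(\beta)\le\mu(\beta)^n$, by the inequality between arithmetic and geometric means. Propositions \ref{prop:known}, \ref{prop:unif} and \ref{prop:plug} therefore remain true as stated. For the first of them, this is the extension given in \cite[Section 8]{Cat}.

\section{Conclusion}

Both forms of Catoni's theorem come from Markov's inequality applied to the product $\prod_i\varphi(\beta Z_i)$. With a known variance, it is applied at one scale. With an estimated variance, it is applied to the maximum over an interval of scales. This multiplies the probability of error by $1+\sqrt{8L}\sinh(\zeta/2)$ and the quantity $\eta$ by $\cosh(\zeta/2)^2$. The influence function enters only through \eqref{eq:impl}, which is why neither its curvature nor its boundedness has to be examined.

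\end{document}
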